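\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\rad}{rad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathbin{\widehat{\otimes}}}
\newcommand{\mc}{\mathcal}

\title[Maximal ideals of projective tensor products]{The projective tensor product of two simple unital Banach algebras has only one maximal ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46H10, 46M05 (primary); 46B28, 46H15, 47L30 (secondary)}

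\begin{document}

\begin{abstract}
We study how the ideals of a projective tensor product of Banach algebras are related to those of the factors. When one factor is commutative, or both are $C^*$-algebras, it is known that the maximal modular ideals of the tensor product correspond bijectively to pairs of maximal modular ideals of the factors. We prove this for arbitrary Banach algebras, which settles a problem left open by Gelbaum in 1970. It follows that a simple unital Banach algebra has the approximation property if and only if its projective tensor product with every simple unital Banach algebra is simple. The proof is a symmetrisation argument, and it gives a formula for the spectral radius of an elementary tensor in any quotient. We use this formula to locate the Jacobson radical of the tensor product. Our methods also apply to Haagerup tensor products of unital, non-self-adjoint operator algebras.
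\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}

We are concerned with the maximal ideals of the projective tensor product $A\pt B$ of two Banach algebras. Recall that a proper two-sided ideal is \emph{modular} if the quotient by it has an identity, and write $\Max(A)$ for the set of maximal modular ideals of $A$. For commutative algebras, Gelbaum \cite{g1} and Tomiyama \cite{t1} identified $\Max(A\pt B)$ with $\Max(A)\times\Max(B)$. Non-commutative versions of this theorem were sought by Gelbaum \cite{g2,g3}, Lebow \cite{leb}, Laursen \cite{lau} and Tomiyama \cite{t2}, and the identification is known to survive if just one of the factors is commutative. For arbitrary unital Banach algebras, Gelbaum obtained an injection of $\Max(A)\times\Max(B)$ into $\Max(A\pt B)$. Whether it is onto has remained open; see the introduction to \cite{gj}, where the problem and its history are described.

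We answer this question positively. For arbitrary Banach algebras $A$ and $B$, and for $M\in\Max(A)$ and $N\in\Max(B)$, exactly one maximal modular ideal of $A\pt B$ contains $M\otimes B+A\otimes N$, and every maximal modular ideal of $A\pt B$ arises from exactly one such pair. In particular, if $A$ and $B$ are simple and unital, then every proper ideal of $A\pt B$ lies in the kernel of the natural map into the injective tensor product.

Without commutativity, the closest earlier results are for $C^*$-algebras. Allen, Sinclair and Smith \cite{ass} treated the Haagerup tensor product, Jain and Kumar \cite{jk} the operator space projective tensor product, and Gupta and Jain \cite{gj} the Banach space projective tensor product. A central step in each case is to find a non-zero elementary tensor in a given non-zero closed ideal. This cannot be done in general: the kernel of the product map for the disc algebra contains no such tensor. The algebraic proof that a tensor product of central simple algebras is simple does not help either. It isolates one term of a finite sum, but gives no bound on the multipliers used, and so no control over the tail of an infinite sum.

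We work in the dual space instead, and look for a product \emph{functional} which annihilates the ideal. By averaging over all the orders in which elements can be multiplied, separately in the two factors, we attach a non-zero commutative Banach algebra to each proper closed ideal. The characters of this algebra are the functionals we need.

The paper is organised as follows. The rest of this section fixes notation and introduces the ideals which appear in our correspondence. In Section~\ref{s:sym} we construct the commutative algebra, and deduce our main technical result, Theorem~\ref{t:radius}, which computes the spectral radius of an elementary tensor modulo a closed ideal. The argument uses only one property of the projective norm, and the Haagerup norm shares it.

Section~\ref{s:max} contains the solution of Gelbaum's problem, first for unital algebras (Theorem~\ref{t:max}) and then in general (Theorem~\ref{t:modular}). We also show that the approximation property is exactly what is needed for tensor products of simple unital algebras to be simple (Theorem~\ref{t:ap}). In Section~\ref{s:rad} we apply the spectral radius formula to the Jacobson radical, and obtain the corresponding result for semisimple algebras (Theorem~\ref{t:rad}); see Remark~\ref{r:carne} for earlier work in this direction.

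\subsection{Ideals and the spectral radius}

Algebras are complex, and ideals are two-sided unless we say otherwise. In a unital Banach algebra we assume that $\|1\|=1$; for projective tensor products this can always be arranged by an equivalent renorming. We write $r(a)$ for the spectral radius of $a$, so that $r(a+I)$ is the spectral radius in the quotient by a closed ideal $I$, and we write $\rad A$ for the Jacobson radical of $A$. The closure of a modular ideal is proper, so members of $\Max(A)$ are closed. Primitive ideals are closed as well. For these standard facts see \cite{dales}. The next lemma is also well known.

\begin{lemma}\label{l:primitive}
Let $A$ be a unital Banach algebra, let $a\in A$, and let $I$ be a proper closed ideal of $A$. Then there is a primitive ideal $P\supseteq I$ with $r(a+P)=r(a+I)$.
\end{lemma}

\begin{proof}
We may suppose that $I=\{0\}$. Choose $\lambda$ in the spectrum of $a$ with $|\lambda|=r(a)$. Then $x:=\lambda 1-a$ is not invertible, but it is a limit of invertible elements. Suppose that $yx=1$ for some $y$. For an invertible $x'$ close to $x$, the element $yx'$ is invertible; hence so are $y$ and $x$, a contradiction. Thus $x$ lies in a maximal left ideal $L$. The ideal $P:=\{y\in A\colon yA\subseteq L\}$ is primitive and is contained in $L$, so $x+P$ has no left inverse in $A/P$. Therefore $r(a+P)\geqslant|\lambda|=r(a)$, and the reverse inequality is clear.
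\end{proof}

\subsection{Tensor products and Fubini ideals}

Let $A$ and $B$ be Banach algebras, and let $\varepsilon$ and $\pi$ be the injective and projective norms on the algebraic tensor product $A\otimes B$. Let $\gamma$ be a submultiplicative norm on $A\otimes B$ with $\varepsilon\leqslant\gamma\leqslant\pi$, and let $C=A\otimes_\gamma B$ be the completion. Thus $A\pt B=A\otimes_\pi B$.

Let $\phi\in A^*$ and $\psi\in B^*$. Since $\gamma\geqslant\varepsilon$, the \emph{product functional} $\phi\otimes\psi$ extends to $C$, with norm at most $\|\phi\|\|\psi\|$. The slice maps $\phi\otimes\id\colon C\to B$ and $\id\otimes\psi\colon C\to A$ are bounded too, and
\begin{align}\label{e:slice}
\phi\big((\id\otimes\psi)(z)\big)=(\phi\otimes\psi)(z)=\psi\big((\phi\otimes\id)(z)\big)\qquad(z\in C).
\end{align}
The following way of producing ideals is familiar from Tomiyama's work on $C^*$-algebras; compare \cite{t3}.

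\begin{definition}
Let $P\subseteq A$ and $Q\subseteq B$ be closed ideals, with annihilators $P^\perp\subseteq A^*$ and $Q^\perp\subseteq B^*$. Their \emph{Fubini ideal} is
\[
F(P,Q):=\{z\in C\colon(\phi\otimes\psi)(z)=0\text{ for all }\phi\in P^\perp,\ \psi\in Q^\perp\}.
\]
We set $K:=F(\{0\},\{0\})$.
\end{definition}

So $K$ is the kernel of the natural map from $C$ into the injective tensor product. By a theorem of Grothendieck (see \cite[Proposition~4.6]{ryan}), a Banach space $X$ has the approximation property if and only if, for every Banach space $Y$, the product functionals separate the points of $X\pt Y$. In particular, $K=\{0\}$ when $\gamma=\pi$ and one of $A$ and $B$ has the approximation property.

Clearly $F(P,Q)$ increases with $P$ and $Q$. We record its other elementary properties.

\begin{lemma}\label{l:fubini}
Let $P\subseteq A$ and $Q\subseteq B$ be closed ideals.
\begin{enumerate}
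\item[(1)] Let $\Phi\subseteq A^*$ and $\Psi\subseteq B^*$ be sets whose common kernels are $P$ and $Q$, respectively. If $z\in C$ and $(\phi\otimes\psi)(z)=0$ for all $\phi\in\Phi$ and $\psi\in\Psi$, then $z\in F(P,Q)$.
\item[(2)] $F(P,Q)$ is a closed ideal containing $P\otimes B+A\otimes Q$. For $a\in A$ and $b\in B$,
\begin{align*}
\|a\otimes b+F(P,Q)\|&=\|a+P\|\,\|b+Q\|,\\
r(a\otimes b+F(P,Q))&=r(a+P)\,r(b+Q).
\end{align*}
In particular, $F(P,Q)$ is proper if $P$ and $Q$ are.
\item[(3)] If $P'$ and $Q'$ are proper closed ideals with $P\otimes B+A\otimes Q\subseteq F(P',Q')$, then $P\subseteq P'$ and $Q\subseteq Q'$.
\item[(4)] If $P=\bigcap_iP_i$ and $Q=\bigcap_jQ_j$ for closed ideals $P_i$ and $Q_j$, then $F(P,Q)=\bigcap_{i,j}F(P_i,Q_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{e:slice}, we have $(\id\otimes\psi)(z)\in P$ for each $\psi\in\Psi$. Let $\phi\in P^\perp$. By \eqref{e:slice} again, $(\phi\otimes\id)(z)$ is annihilated by $\Psi$, so it belongs to $Q$. Thus $(\phi\otimes\psi)(z)=0$ for each $\psi\in Q^\perp$.

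(2) The spaces $P^\perp$ and $Q^\perp$ are invariant under the left and right actions of $A$ and $B$. So the closed subspace $F(P,Q)$ is invariant under multiplication by elementary tensors, and is therefore an ideal. It plainly contains $P\otimes B+A\otimes Q$. In the norm formula, ``$\leqslant$'' holds because $a\otimes b$ is congruent to $(a+p)\otimes(b+q)$ for $p\in P$ and $q\in Q$. For ``$\geqslant$'', apply $\phi\otimes\psi$ with $\phi$ and $\psi$ ranging over the unit balls of $P^\perp$ and $Q^\perp$. Taking powers gives the second formula.

(3) Choose $b\in B\setminus Q'$. If $p\in P$ then $\|p+P'\|\|b+Q'\|=0$ by (2), so $p\in P'$. The other inclusion is similar.

(4) The inclusion ``$\subseteq$'' is clear. For the other, apply (1) to $\Phi=\bigcup_iP_i^\perp$ and $\Psi=\bigcup_jQ_j^\perp$.
\end{proof}

\section{Symmetrisation}\label{s:sym}

\subsection{Shuffle norms}

Let $A$ and $B$ be Banach algebras. For permutations $\sigma$ and $\tau$ of $\{1,\ldots,n\}$, let $m_{\sigma,\tau}\colon(A\otimes B)^n\to A\otimes B$ be the $n$-linear map determined by
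\begin{align}
m_{\sigma,\tau}(a_1\otimes b_1,\ldots,a_n\otimes b_n)=a_{\sigma(1)}\cdots a_{\sigma(n)}\otimes b_{\tau(1)}\cdots b_{\tau(n)}.
\end{align}

\begin{definition}
A norm $\gamma$ on $A\otimes B$ is a \emph{shuffle norm} if $\varepsilon\leqslant\gamma\leqslant\pi$ and, for all $n$, $\sigma$ and $\tau$,
\[
\gamma\big(m_{\sigma,\tau}(z_1,\ldots,z_n)\big)\leqslant\gamma(z_1)\cdots\gamma(z_n)\qquad(z_1,\ldots,z_n\in A\otimes B).
\]
\end{definition}

Such a norm is in particular submultiplicative. Conditions of a similar kind occur in Carne's study \cite{c1} of the tensor norms which preserve Banach algebras.

\begin{example}
The projective norm is a shuffle norm. To see this, write each $z_j$ as a sum of elementary tensors, expand, and use the triangle inequality.
\end{example}

\begin{example}\label{ex:haagerup}
Let $A$ and $B$ be \emph{operator algebras}, that is, closed subalgebras of $C^*$-algebras. The Haagerup norm of $z\in A\otimes B$ is
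\[
h(z)=\inf\Big\{\Big\|\sum_ia_ia_i^*\Big\|^{1/2}\Big\|\sum_ib_i^*b_i\Big\|^{1/2}\colon z=\sum_ia_i\otimes b_i\Big\},
\]
and $\varepsilon\leqslant h\leqslant\pi$. This is a shuffle norm. Indeed, suppose that $z_j=\sum_ia_{j,i}\otimes b_{j,i}$ for $1\leqslant j\leqslant n$. Then $m_{\sigma,\tau}(z_1,\ldots,z_n)=\sum_{\mathbf i}x_{\mathbf i}\otimes y_{\mathbf i}$, where for $\mathbf i=(i_1,\ldots,i_n)$ the element $x_{\mathbf i}$ is the product of the $a_{j,i_j}$ in the order $\sigma$, and $y_{\mathbf i}$ is the product of the $b_{j,i_j}$ in the order $\tau$. Summing over one index at a time, starting with the innermost, we find that
\[
\Big\|\sum_{\mathbf i}x_{\mathbf i}x_{\mathbf i}^*\Big\|\leqslant\prod_{j=1}^n\Big\|\sum_ia_{j,i}a_{j,i}^*\Big\|,\qquad
\Big\|\sum_{\mathbf i}y_{\mathbf i}^*y_{\mathbf i}\Big\|\leqslant\prod_{j=1}^n\Big\|\sum_ib_{j,i}^*b_{j,i}\Big\|.
\]

For this norm we always have $K=\{0\}$. This is because $A\otimes_hB$ embeds isometrically in the Haagerup tensor product of the ambient $C^*$-algebras \cite[Chapter~9]{er}, and the latter maps injectively into their spatial tensor product (see \cite{ass} or \cite[Section~3]{gj}), whose points are separated by products of vector functionals.
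\end{example}

\subsection{A commutative algebra attached to an ideal}

For the rest of Section~\ref{s:sym}, we let $A$ and $B$ be unital Banach algebras, we let $\gamma$ be a shuffle norm, and we put $C=A\otimes_\gamma B$.

For elements $x_1,\ldots,x_n$ of either $A$ or $B$, consider the symmetrised product
\[
s_n(x_1,\ldots,x_n):=\frac1{n!}\sum_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)},
\]
familiar from the Poincar\'e--Birkhoff--Witt Theorem. Each $m_{\sigma,\tau}$ extends to a contractive $n$-linear map $C^n\to C$, and hence so does their average
\[
S_n:=\frac1{(n!)^2}\sum_{\sigma,\tau}m_{\sigma,\tau}.
\]
We interpret $s_0$ and $S_0$ as the appropriate identity elements. On elementary tensors,
\begin{align}\label{e:sn}
S_n(a_1\otimes b_1,\ldots,a_n\otimes b_n)=s_n(a_1,\ldots,a_n)\otimes s_n(b_1,\ldots,b_n),
\end{align}
and so $S_n$ is symmetric.

\begin{lemma}\label{l:sym}
Let $n\geqslant0$, let $z_1,\ldots,z_n\in C$, and let $a\in A$ and $b\in B$.
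\begin{enumerate}
\item[(1)] $S_{n+1}(1\otimes1,z_1,\ldots,z_n)=S_n(z_1,\ldots,z_n)$.
\item[(2)] $S_{n+2}(a\otimes1,1\otimes b,z_1,\ldots,z_n)=S_{n+1}(a\otimes b,z_1,\ldots,z_n)$.
\item[(3)] If $J$ is a closed ideal of $C$ and $w\in J$, then $S_{n+1}(w,z_1,\ldots,z_n)\in J$.
\item[(4)] If $c=a\otimes b$ and $k_1,\ldots,k_n\in\mathbb N$, then $S_n(c^{k_1},\ldots,c^{k_n})=c^{k_1+\cdots+k_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By multilinearity and continuity, we may suppose that $z_j=a_j\otimes b_j$ for each $j$. An identity can be inserted into a product of length $n$ in $n+1$ ways, so $s_{n+1}(1,x_1,\ldots,x_n)=s_n(x_1,\ldots,x_n)$. Together with \eqref{e:sn}, this gives (1). It also shows that both sides of (2) are equal to
\[
s_{n+1}(a,a_1,\ldots,a_n)\otimes s_{n+1}(b,b_1,\ldots,b_n).
\]

For (3), fix permutations $\sigma$ and $\tau$ of $\{1,\ldots,n+1\}$. Let $u$ and $u'$ be the products of those $a_j$ which $\sigma$ places before and after the first argument, in the order prescribed by $\sigma$. Define $v,v'\in B$ from $\tau$ in the same way. Then
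\[
m_{\sigma,\tau}(w,z_1,\ldots,z_n)=(u\otimes v)\,w\,(u'\otimes v')
\]
holds for elementary tensors $w$, and therefore for all $w\in C$. The right-hand side belongs to $J$ when $w$ does, and averaging gives (3).

Finally, (4) follows from \eqref{e:sn}, since the powers of an element commute.
\end{proof}

\begin{proposition}\label{p:commutative}
Let $J$ be a proper closed ideal of $C$. Then there are a commutative unital Banach algebra $D\neq\{0\}$ and a linear contraction $\theta\colon C\to D$ such that
\begin{enumerate}
\item[(1)] $\theta(1\otimes1)=1$ and $\theta(J)=\{0\}$;
\item[(2)] $\theta(a\otimes b)=\theta(a\otimes1)\,\theta(1\otimes b)$ for all $a\in A$ and $b\in B$;
\item[(3)] $\|\theta(z_1)\cdots\theta(z_n)\|\geqslant\|S_n(z_1,\ldots,z_n)+J\|$ for all $z_1,\ldots,z_n\in C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mc P$ be the unital algebra of complex polynomials in commuting indeterminates $X_z$, one for each $z\in C$. Give the monomial $X_{z_1}\cdots X_{z_n}$ the weight $\|z_1\|\cdots\|z_n\|$, and let $\|\cdot\|_1$ be the corresponding weighted $\ell^1$-seminorm on $\mc P$. It is submultiplicative, and $\|1\|_1=1$. As each $S_n$ is symmetric and contractive, there is a linear map $S\colon\mc P\to C$ with
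\[
S(X_{z_1}\cdots X_{z_n})=S_n(z_1,\ldots,z_n),
\]
and $\|S(p)\|\leqslant\|p\|_1$ for all $p\in\mc P$. We define
\[
\mc I:=\{p\in\mc P\colon S(pq)\in J\text{ for all }q\in\mc P\},\qquad
\nu(p):=\inf_{q\in\mc I}\|p+q\|_1\quad(p\in\mc P).
\]
Then $\mc I$ is an ideal of $\mc P$, so $\nu$ is a submultiplicative seminorm which vanishes on $\mc I$. Since $S(\mc I)\subseteq J$, we have
\begin{align}\label{e:lower}
\nu(p)\geqslant\|S(p)+J\|\qquad(p\in\mc P).
\end{align}
As $J$ is proper, $\|1\otimes1+J\|=1$, and so $\nu(1)=1$.

Let $D$ be the completion of $\mc P/\nu^{-1}(0)$, and let $\theta(z)$ be the image of $X_z$ in $D$. Membership of $\mc I$ can be tested on monomials $q$. So multilinearity of the maps $S_n$ and Lemma~\ref{l:sym}~(1)--(3) show that $\mc I$ contains
\[
X_{\lambda z+z'}-\lambda X_z-X_{z'},\qquad X_{1\otimes1}-1,\qquad X_{a\otimes b}-X_{a\otimes1}X_{1\otimes b},\qquad X_w,
\]
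for all $\lambda\in\mathbb C$, $z,z'\in C$, $a\in A$, $b\in B$ and $w\in J$. Thus $\theta$ is linear and satisfies (1) and (2). It is contractive because $\nu(X_z)\leqslant\|z\|$, and (3) is a special case of \eqref{e:lower}.
\end{proof}

\begin{lemma}\label{l:character}
Let $J$, $D$ and $\theta$ be as in Proposition~\ref{p:commutative}, and let $\chi$ be a character on $D$. Then there are proper closed ideals $P\subseteq A$ and $Q\subseteq B$ such that $J\subseteq F(P,Q)$ and
\[
|\chi(\theta(a\otimes b))|\leqslant\|a+P\|\,\|b+Q\|\qquad(a\in A,\ b\in B).
\]
\end{lemma}

\begin{proof}
Set $\alpha(a):=\chi(\theta(a\otimes1))$ and $\beta(b):=\chi(\theta(1\otimes b))$. These are contractive functionals with $\alpha(1)=\beta(1)=1$. By Proposition~\ref{p:commutative}~(2) and continuity, $\chi\circ\theta=\alpha\otimes\beta$, and so $\alpha\otimes\beta$ annihilates $J$.

Let $\Phi$ be the set of functionals $x\mapsto\alpha(uxu')$ with $u,u'\in A$, and let $\Psi$ be the set of functionals $y\mapsto\beta(vyv')$ with $v,v'\in B$. Their common kernels $P$ and $Q$ are closed ideals. They are contained in the kernels of $\alpha$ and $\beta$ respectively, so they are proper, and the stated inequality holds. If $z\in J$, then
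\[
(\alpha\otimes\beta)\big((u\otimes v)\,z\,(u'\otimes v')\big)=0\qquad(u,u'\in A,\ v,v'\in B).
\]
This says that $(\phi\otimes\psi)(z)=0$ for all $\phi\in\Phi$ and $\psi\in\Psi$. By Lemma~\ref{l:fubini}~(1), we conclude that $z\in F(P,Q)$.
\end{proof}

\subsection{A spectral radius formula}

For the study of maximal ideals, any character on $D$ will do. To retain spectral information we must choose one with more care. We use the following consequence of Simons's inequality \cite{simons}, for which we include the usual short proof.

\begin{lemma}\label{l:limsup}
Let $\Omega$ be a non-empty compact Hausdorff space, let $(g_n)$ be a bounded sequence in $C(\Omega,\mathbb R)$, and let $\rho\in\mathbb R$. Suppose that $\max g\geqslant\rho$ for every $g$ in the convex hull of $\{g_n\colon n\in\mathbb N\}$. Then $\limsup_ng_n(\omega)\geqslant\rho$ for some $\omega\in\Omega$.
\end{lemma}

\begin{proof}
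The convex hull is disjoint from the open convex set $U:=\{f\colon\max f<\rho\}$. So there is a non-zero bounded functional $\Lambda$ with $\Lambda(f)\leqslant\Lambda(g_n)$ for all $f\in U$ and $n\in\mathbb N$. The set $U$ is stable under subtracting non-negative functions, so $\Lambda$ is positive, and we may suppose that it is given by a probability measure $\mu$. Taking $f$ to be constant shows that $\int g_n\,d\mu\geqslant\rho$ for each $n$. As $(g_n)$ is bounded, Fatou's Lemma gives $\int\limsup_ng_n\,d\mu\geqslant\rho$, so the integrand cannot be less than $\rho$ everywhere.
\end{proof}

\begin{theorem}\label{t:radius}
Let $A$ and $B$ be unital Banach algebras, let $\gamma$ be a shuffle norm, and let $J$ be a proper closed ideal of $A\otimes_\gamma B$. For each $a\in A$ and $b\in B$ there are primitive ideals $P\subseteq A$ and $Q\subseteq B$ such that
\[
J\subseteq F(P,Q)\qquad\text{and}\qquad r(a\otimes b+J)=r(a+P)\,r(b+Q).
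\]
\end{theorem}

\begin{proof}
Put $c:=a\otimes b$ and $\rho:=r(c+J)$. Let $D$ and $\theta$ be given by Proposition~\ref{p:commutative}, and let $\Omega$ be the character space of $D$. Define continuous functions $g_n\colon\Omega\to[0,\|c\|]$ by
\[
g_n(\chi):=|\chi(\theta(c^n))|^{1/n}\qquad(n\in\mathbb N).
\]

We check the hypothesis of Lemma~\ref{l:limsup}. By continuity, it suffices to consider rational weights $t_1,\ldots,t_N>0$ with sum $1$. Choose $d\in\mathbb N$ such that each $k_n:=dt_n/n$ is an integer, and set
\[
x:=\prod_{n=1}^N\theta(c^n)^{k_n}\in D.
\]
As $\sum_nnk_n=d$, Proposition~\ref{p:commutative}~(3) and Lemma~\ref{l:sym}~(4) give
\[
\|x^m\|\geqslant\|c^{md}+J\|\geqslant\rho^{md}\qquad(m\in\mathbb N).
\]
Hence $r(x)\geqslant\rho^d$, and there is $\chi\in\Omega$ with $|\chi(x)|\geqslant\rho^d$. By the inequality of arithmetic and geometric means,
\[
\sum_{n=1}^Nt_ng_n(\chi)\geqslant\prod_{n=1}^Ng_n(\chi)^{t_n}=|\chi(x)|^{1/d}\geqslant\rho,
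\]
as required.

So there is a single character $\chi$ with $\limsup_ng_n(\chi)\geqslant\rho$. For this character, Lemma~\ref{l:character} provides proper closed ideals $P$ and $Q$ with $J\subseteq F(P,Q)$ and
\[
\rho\leqslant\limsup_{n\to\infty}\big(\|a^n+P\|\,\|b^n+Q\|\big)^{1/n}=r(a+P)\,r(b+Q).
\]
By Lemma~\ref{l:primitive} we may enlarge $P$ and $Q$ to primitive ideals without changing these spectral radii, and the inclusion $J\subseteq F(P,Q)$ persists. This inclusion and Lemma~\ref{l:fubini}~(2) give the reverse inequality.
\end{proof}

\section{Maximal ideals and simplicity}\label{s:max}

\subsection{Gelbaum's correspondence is a bijection}

We can now prove our main result.

\begin{theorem}\label{t:max}
Let $A$ and $B$ be unital Banach algebras, and let $\gamma$ be a shuffle norm, for example the projective norm. Then
\[
\Max(A)\times\Max(B)\to\Max(A\otimes_\gamma B);\qquad(M,N)\mapsto F(M,N)
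\]
is a well-defined bijection. Moreover, $F(M,N)$ is the only maximal ideal of $A\otimes_\gamma B$ which contains $M\otimes B+A\otimes N$.
\end{theorem}

\begin{proof}
Let $J$ be a proper ideal of $A\otimes_\gamma B$. Its closure is proper, and the associated algebra $D$ has a character. We apply Lemma~\ref{l:character}, and enlarge the resulting ideals to maximal ones. This shows that
\begin{align}\label{e:contained}
J\subseteq F(M',N')\qquad\text{for some }M'\in\Max(A),\ N'\in\Max(B).
\end{align}

Now let $M\in\Max(A)$ and $N\in\Max(B)$. If $J$ contains $M\otimes B+A\otimes N$, then Lemma~\ref{l:fubini}~(3) forces $M'=M$ and $N'=N$ in \eqref{e:contained}. As $F(M,N)$ is itself proper, it is the largest proper ideal containing $M\otimes B+A\otimes N$. So it is maximal, and the last assertion holds. The map is surjective by \eqref{e:contained}, and injective by Lemma~\ref{l:fubini}~(3).
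\end{proof}

\begin{corollary}\label{c:simple}
Let $A$ and $B$ be simple unital Banach algebras, and let $\gamma$ be a shuffle norm. Then $K$ is the unique maximal ideal of $A\otimes_\gamma B$. In particular,
\begin{enumerate}
\item[(1)] $A\pt B$ is simple if $A$ or $B$ has the approximation property;
\item[(2)] $A\otimes_hB$ is simple if $A$ and $B$ are operator algebras.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement is a special case of Theorem~\ref{t:max}, and $K=\{0\}$ in both (1) and (2).
\end{proof}

The next corollary is a standard piece of algebra when the sums are finite.

\begin{corollary}
Let $A$ be a simple unital Banach algebra, and let $(a_k)$ and $(b_k)$ be sequences in $A$ with $\sum_k\|a_k\|\|b_k\|<\infty$. If $\sum_ka_kxb_k=0$ for every $x\in A$, then $\sum_k\phi(a_k)b_k=0$ for every $\phi\in A^*$.
\end{corollary}

\begin{proof}
The kernel of the natural action of $A\pt A^{\mathrm{op}}$ on $A$ is a proper ideal, so it lies in $K$. By hypothesis it contains $\sum_ka_k\otimes b_k$.
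\end{proof}

\subsection{Algebras without an identity}\label{s:nonunital}

Here $A$ and $B$ are arbitrary Banach algebras, and $C=A\pt B$. Let $A^\sharp=A\oplus_1\mathbb C1$ be the algebra obtained by adjoining an identity, and similarly for $B$. As $A$ and $B$ are $1$-complemented in $A^\sharp$ and $B^\sharp$, we may regard $C$ as a closed ideal of $C^+:=A^\sharp\pt B^\sharp$. We write $F^+(P,Q)$ for Fubini ideals in $C^+$. Applying Lemma~\ref{l:fubini}~(1) to the restrictions of the functionals in $P^\perp$ and $Q^\perp$, we obtain
\begin{align}\label{e:restrict}
C\cap F^+(P,Q)\subseteq F(P\cap A,\,Q\cap B)
\end{align}
for all closed ideals $P\subseteq A^\sharp$ and $Q\subseteq B^\sharp$.

A closed ideal $J$ of $C$ need not be an ideal of $C^+$. We therefore work with
\[
J^+:=\{z\in C^+\colon CzC\subseteq J\},
\]
which is a closed ideal of $C^+$ containing $J$.

\begin{theorem}\label{t:modular}
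Let $A$ and $B$ be Banach algebras. Then $(M,N)\mapsto F(M,N)$ is a bijection from $\Max(A)\times\Max(B)$ onto $\Max(A\pt B)$, and $F(M,N)$ is the only maximal modular ideal which contains $M\otimes B+A\otimes N$.
\end{theorem}

\begin{proof}
Let $M\in\Max(A)$ and $N\in\Max(B)$, and let $e$ and $f$ be identities modulo $M$ and $N$. Then $e\otimes f$ is an identity for $A\otimes B$ modulo $M\otimes B+A\otimes N$, so the proper closed ideal $F(M,N)$ is modular. Any proper ideal containing a modular ideal is modular. So the proof of Theorem~\ref{t:max} will apply once we have verified \eqref{e:contained} for each modular ideal $J$ of $C$. We may suppose that $J$ is closed.

Let $u\in C$ be an identity modulo $J$. Then $1-u\in J^+$, while $1\notin J^+$ because $u^2\notin J$. By Theorem~\ref{t:max} there are maximal ideals $P\subseteq A^\sharp$ and $Q\subseteq B^\sharp$ with $J^+\subseteq F^+(P,Q)$. The latter ideal is proper and contains $1-u$, so it does not contain $u$, and hence does not contain $C$. It follows that $A\not\subseteq P$ and $B\not\subseteq Q$. Thus $A/(P\cap A)\cong A^\sharp/P$ is simple and unital, that is, $P\cap A\in\Max(A)$. Likewise $Q\cap B\in\Max(B)$. Finally, $J\subseteq F(P\cap A,Q\cap B)$ by \eqref{e:restrict}.
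\end{proof}

A Banach algebra is \emph{topologically simple} if its product is non-zero and it has no non-trivial closed ideals. Such an algebra may have no modular ideals, but Theorem~\ref{t:radius} can still be used.

\begin{theorem}\label{t:topsimple}
Let $A$ and $B$ be topologically simple Banach algebras. Suppose that there are $e,x\in A$ and $f,y\in B$ with $ex=x\neq0$ and $fy=y\neq0$. Then every proper closed ideal of $A\pt B$ is contained in $K$.
\end{theorem}

\begin{proof}
The closed ideal $\{w\in A\colon AwA=\{0\}\}$ does not contain $e$, as $eex\neq0$, so it is zero. Hence $AxA$ spans a non-zero ideal of $A$, which must be dense. The same holds for $ByB$, so $C(x\otimes y)C$ has dense linear span in $C$.

Let $J$ be a proper closed ideal of $C$. By the above, $x\otimes y\notin J^+$. Since $(e\otimes f)^n(x\otimes y)=x\otimes y$ for every $n$, we have $r(e\otimes f+J^+)\geqslant1$. Theorem~\ref{t:radius} now gives closed ideals $P\subseteq A^\sharp$ and $Q\subseteq B^\sharp$ with $J^+\subseteq F^+(P,Q)$, $e\notin P$ and $f\notin Q$. By topological simplicity $P\cap A$ and $Q\cap B$ are zero, and so $J\subseteq K$ by \eqref{e:restrict}.
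\end{proof}

\begin{remark}
Elements $e$ and $x$ as above exist in any algebra with a non-zero idempotent and, by functional calculus, in any non-zero $C^*$-algebra. Haagerup \cite{haag} showed that $K=\{0\}$ for the projective tensor product of two $C^*$-algebras. So Theorem~\ref{t:topsimple} contains the result of Gupta and Jain \cite[Section~3]{gj} that this tensor product is topologically simple when both factors are. Their proof uses spectral projections in the enveloping von Neumann algebras.
\end{remark}

\subsection{The approximation property is necessary}

To show that Corollary~\ref{c:simple}~(1) is sharp, we need simple unital algebras which contain a prescribed Banach space. We obtain them from Cuntz--Toeplitz relations on a Fock space.

\begin{lemma}\label{l:fock}
For each Banach space $Y$ there are a simple unital Banach algebra $B$ and linear contractions $\iota\colon Y\to B$ and $\kappa\colon B\to Y^{**}$ such that $\kappa\circ\iota$ is the canonical embedding.
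\end{lemma}

\begin{proof}
Set $E_0:=\mathbb C$ and $E_{n+1}:=Y\pt E_n$, and let $E$ be the $\ell^1$-sum of these spaces. For $y\in Y$ and $\psi\in Y^*$, define operators $L(y)$ and $T(\psi)$ on $E$ by
\[
L(y)\xi=y\otimes\xi,\qquad T(\psi)|_{E_0}=0,\qquad T(\psi)(y'\otimes\xi)=\psi(y')\xi\qquad(\xi\in E_n,\ y'\in Y).
\]
Then $L$ and $T$ are linear contractions into the algebra $\mc B(E)$ of bounded operators, and $T(\psi)L(y)=\psi(y)1$. Let $q\colon\mc B(E)\to B$ be the quotient by any maximal ideal, and choose $\omega\in B^*$ with $\|\omega\|=\omega(1)=1$. The maps given by $\iota(y):=q(L(y))$ and $\kappa(b)(\psi):=\omega(q(T(\psi))\,b)$ have the required properties.
\end{proof}

\begin{theorem}\label{t:ap}
For a simple unital Banach algebra $A$, the following are equivalent:
\begin{enumerate}
\item[(1)] $A$ has the approximation property;
\item[(2)] $A\pt B$ is simple for every simple unital Banach algebra $B$.
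\end{enumerate}
\end{theorem}

\begin{proof}
$((1)\Rightarrow(2))$: This is Corollary~\ref{c:simple}~(1).

$((2)\Rightarrow(1))$: Suppose that (1) fails. Then there are a Banach space $Y$ and a non-zero $w\in A\pt Y$ which is annihilated by all product functionals. Take $B$, $\iota$ and $\kappa$ from Lemma~\ref{l:fock}. The element $z:=(\id\otimes\iota)(w)$ belongs to $K$. Choose a bounded bilinear form $\Gamma$ on $A\times Y$ with $\langle w,\Gamma\rangle\neq0$, and define a bounded bilinear form on $A\times B$ by $\Gamma'(a,b):=\kappa(b)(\Gamma(a,\cdot))$. Then $\langle z,\Gamma'\rangle=\langle w,\Gamma\rangle\neq0$. So $K$ is a non-zero proper ideal of $A\pt B$.
\end{proof}

\begin{remark}
By \cite{enflo} there is a reflexive space $Y$ without the approximation property. For this $Y$, the algebra of Lemma~\ref{l:fock} has a complemented copy of $Y$, and so also lacks the approximation property. Thus there are simple unital Banach algebras whose projective tensor product is not simple. In particular, $F(M,N)$ cannot be replaced in Theorem~\ref{t:max} by the closure of $M\otimes B+A\otimes N$.
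\end{remark}

\section{The Jacobson radical of a tensor product}\label{s:rad}

In this section we prove the counterpart of the preceding results for semisimplicity.

\begin{theorem}\label{t:rad}
For all Banach algebras $A$ and $B$,
\[
\rad(A\pt B)\subseteq F(\rad A,\rad B).
\]
Moreover, a semisimple Banach algebra $A$ has the approximation property if and only if $A\pt B$ is semisimple for every semisimple Banach algebra $B$.
\end{theorem}

We have no say in which pair of ideals Theorem~\ref{t:radius} returns. We get around this by starting from ideals which cannot be enlarged without a loss of spectral radius.

\subsection{Critical ideals}

\begin{definition}
Let $A$ be a unital Banach algebra and let $a\in A$. A proper closed ideal $P$ is \emph{critical for $a$} if $r(a+P)>0$, and $r(a+I)<r(a+P)$ for every proper closed ideal $I\supsetneq P$. It is \emph{critical} if it is critical for some $a$.
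\end{definition}

For instance, the ideals which are critical for $1$ are exactly the maximal ideals. A standard maximality argument shows that there are always enough critical ideals.

\begin{lemma}\label{l:critical}
Let $A$ be a unital Banach algebra. Then every critical ideal is primitive, and the intersection of the critical ideals is $\rad A$.
\end{lemma}

\begin{proof}
The first claim is immediate from Lemma~\ref{l:primitive}, and it shows that each critical ideal contains $\rad A$.

Let $x\in A\setminus\rad A$. There is $y\in A$ such that $1-yx$ is not invertible, so $a:=yx$ has $r(a)>0$. Consider the family of proper closed ideals $I$ with $r(a+I)=r(a)$; it contains $\{0\}$. Let $(I_\lambda)$ be a chain in this family, and let $I$ be the closure of its union. Then $I$ is proper, and
\[
\|a^n+I\|=\inf_\lambda\|a^n+I_\lambda\|\geqslant r(a)^n\qquad(n\in\mathbb N).
\]
So $I$ belongs to the family. By Zorn's Lemma there is a maximal member $P$, and this is critical for $a$. As $a\notin P$, we have $x\notin P$.
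\end{proof}

\begin{proposition}\label{p:critical}
Let $A$ and $B$ be unital Banach algebras, and let $\gamma$ be a shuffle norm. If $P$ is critical for $a\in A$ and $Q$ is critical for $b\in B$, then $F(P,Q)$ is critical for $a\otimes b$. In particular, it is a primitive ideal of $A\otimes_\gamma B$.
\end{proposition}

\begin{proof}
Set $\rho:=r(a+P)\,r(b+Q)>0$. By Lemma~\ref{l:fubini}~(2), this is the spectral radius of $a\otimes b$ modulo $F(P,Q)$. Let $J\supseteq F(P,Q)$ be a proper closed ideal with $r(a\otimes b+J)=\rho$. We must show that $J=F(P,Q)$.

By Theorem~\ref{t:radius} there are proper closed ideals $P'$ and $Q'$ with $J\subseteq F(P',Q')$ and $r(a+P')\,r(b+Q')=\rho$. Lemma~\ref{l:fubini}~(3) shows that $P\subseteq P'$ and $Q\subseteq Q'$. Hence $r(a+P')\leqslant r(a+P)$ and $r(b+Q')\leqslant r(b+Q)$, and as the products agree and are positive, equality holds in both. Since $P$ and $Q$ are critical, $P'=P$ and $Q'=Q$. So $J=F(P,Q)$.
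\end{proof}

\subsection{Semisimple and prime tensor products}

\begin{proposition}\label{p:rad}
Let $A$ and $B$ be unital Banach algebras, and let $\gamma$ be a shuffle norm. Then $\rad(A\otimes_\gamma B)\subseteq F(\rad A,\rad B)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:critical}, the radical is contained in $F(P,Q)$ for all critical ideals $P$ and $Q$. Now intersect, using Lemma~\ref{l:fubini}~(4) and Lemma~\ref{l:critical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rad}]
We use the notation of Section~\ref{s:nonunital}. As $C$ is an ideal of $C^+$, we have $\rad C=C\cap\rad C^+$. Also $\rad A^\sharp=\rad A$ and $\rad B^\sharp=\rad B$. So the inclusion follows from Proposition~\ref{p:rad} and \eqref{e:restrict}. In particular, if $A$ and $B$ are semisimple then $\rad C\subseteq K$, and $K=\{0\}$ when $A$ has the approximation property.

Suppose now that $A$ lacks the approximation property. Choose a Banach space $Y$ and a non-zero $w=\sum_ka_k\otimes y_k\in A\pt Y$, with $\sum_k\|a_k\|\|y_k\|<\infty$, such that $\sum_k\psi(y_k)a_k=0$ for all $\psi\in Y^*$. Let $B:=\mc B(\mathbb C\oplus_1Y)$, which is semisimple, and define $\iota\colon Y\to B$ by $\iota(y)(\lambda,y')=(0,\lambda y)$. This map has a bounded left inverse, so $z:=(\id\otimes\iota)(w)$ is non-zero.

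For $b\in B$, let $\psi_b\in Y^*$ send $y$ to the first coordinate of $b(0,y)$. Then $\iota(y)\,b\,\iota(y')=\psi_b(y')\iota(y)$ for all $y,y'\in Y$, and therefore
\[
z(a\otimes b)z=\sum_ja_j\,a\Big(\sum_k\psi_b(y_k)a_k\Big)\otimes\iota(y_j)=0\qquad(a\in A,\ b\in B).
\]
Thus $zCz=\{0\}$, so the ideal generated by $z$ has cube zero. Hence $0\neq z\in\rad C$.
\end{proof}

\begin{corollary}
The following Banach algebras are semisimple:
\begin{enumerate}
\item[(1)] $L^1(G,A)$, where $G$ is a locally compact group and $A$ is a semisimple Banach algebra;
\item[(2)] $\ell^1(S\times T)$, where $S$ and $T$ are semigroups with $\ell^1(S)$ and $\ell^1(T)$ semisimple;
\item[(3)] $A\otimes_hB$, where $A$ and $B$ are semisimple unital operator algebras.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $L^1(G,A)=L^1(G)\pt A$ and $\ell^1(S\times T)=\ell^1(S)\pt\ell^1(T)$. The algebra $L^1(G)$ is semisimple, and $L^1$-spaces have the approximation property, so Theorem~\ref{t:rad} gives (1) and (2). For (3), combine Proposition~\ref{p:rad} with Example~\ref{ex:haagerup}.
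\end{proof}

\begin{corollary}\label{c:prime}
Let $A$ and $B$ be prime, semisimple, unital Banach algebras, and let $\gamma$ be a shuffle norm. Then $K$ is a prime ideal of $A\otimes_\gamma B$.
\end{corollary}

\begin{proof}
Let $J_1$ and $J_2$ be ideals with $J_1J_2\subseteq K$. Primitive ideals are prime, so for all critical ideals $P$ and $Q$, one of $J_1$ and $J_2$ lies in $F(P,Q)$.

Fix $P$. For $i\in\{1,2\}$, let $Q_i$ be the intersection of those critical ideals $Q$ with $J_i\subseteq F(P,Q)$, an empty intersection being $B$. By Lemma~\ref{l:critical} we have $Q_1\cap Q_2=\{0\}$, so one of these ideals is zero, as $B$ is prime. By Lemma~\ref{l:fubini}~(4), one of $J_1$ and $J_2$ lies in $F(P,\{0\})$. This holds for every critical $P$, and the same argument in the first variable shows that one of $J_1$ and $J_2$ lies in $K$.
\end{proof}

\begin{remark}\label{r:carne}
For commutative algebras, the connection between semisimplicity of $A\pt B$ and the approximation property goes back to Tomiyama \cite{t1}; see also Milne \cite{milne}. For the case of one commutative factor, see \cite{t2} and \cite[Section~3]{st}. Carne \cite{c2} studies representations of tensor products of general Banach algebras, and proves that semisimplicity is preserved under certain conditions, and not in general. We have not been able to compare his conditions with ours, and we claim no priority for any part of Theorem~\ref{t:rad} which they may cover. The results of Section~\ref{s:max} are independent of this point, as a semisimple algebra can have many maximal ideals.
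\end{remark}

We close with two questions. If $A$ and $B$ are primitive and unital, and $A$ has the approximation property, then $A\pt B$ is semisimple and prime by Theorem~\ref{t:rad} and Corollary~\ref{c:prime}. Must it be primitive? By Proposition~\ref{p:critical}, it is if the zero ideals of $A$ and $B$ are critical. Secondly, does Theorem~\ref{t:max} hold for every submultiplicative norm between $\varepsilon$ and $\pi$? Our proof needs the maps $m_{\sigma,\tau}$ with $\sigma\neq\tau$, and so it does not apply to the spatial tensor product of operator algebras.

\end{document}
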